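\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\newcommand\cI{\mathcal I}
\newcommand\one{\mathbf 1}

\begin{document}
\title[Sharp asymptotics for the grade]{Sharp asymptotics for the grade\\ of a random walk with restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walker on $\Z^d$ is looking for the origin, and may go back to its starting point $x$ at any time free of charge. The least possible expected number of steps is the grade $\gamma(x,0)$. Janson and Peres found it with an error $O(|x|\log|x|)$ for $d=2$ and $O(|x|^{d-1})$ for $d\ge3$. We find the next term, which depends on the direction of $x$ through a ladder height. The remaining error is smaller by a factor $|x|^{-1/2}$, and this is optimal. We then evaluate that error by a series of Spitzer type; in the plane this gives the grade up to $O(\log^4|x|)$. We also show that restarting according to Euclidean distance is not optimal for any large $x$, although in the plane it wastes only $O(\log^3|x|)$ steps. The proofs go through the divisible sandpile.
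\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)$ be simple random walk on $\Z^d$, $d\ge2$; the subscript in $\P_x$ and $\E_x$ indicates the starting point. A player follows the walk from $x$ until it hits $0$. After any step she may \emph{restart}, that is, put the walk back at $x$ at no cost. The smallest expected number of steps that she can achieve is the \emph{grade} $\gamma(x,0)$, a form of the Gittins index introduced by Dumitriu, Tetali and Winkler \cite{DTW}.

Write $\omega_d$ for the volume of the unit ball, $p_d$ for the probability that the walk never returns to its starting point, and $b:=\gamma_e+\frac32\log2$, where $\gamma_e$ is Euler's constant. Janson and Peres \cite{JP} proved that
\[
\gamma(x,0)=
\begin{cases}
2|x|^2\log|x|+(2b-1)|x|^2+O(|x|\log|x|),&d=2,\\
(\omega_d/p_d)|x|^d+O(|x|^{d-1}),&d\ge3.
\end{cases}
\]
These are the best estimates that we know of. We shall see that no function of $|x|$ alone can do better, because the next term depends on the direction $\hat x:=x/|x|$.

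For a unit vector $\theta$, let $H_\theta$ be the first strictly positive value of $\theta\cdot X_n$ when $X_0=0$, and define
\[
\rho(\theta):=\frac{\E H_\theta^2}{2\E H_\theta}\in(0,\tfrac12].
\]
This function is continuous (Lemma~\ref{L:cont}). It equals $1/2$ on the axes and $1/(2\sqrt d)$ on the main diagonals. Throughout the introduction, $|x|\ge2$.

\begin{theorem}\label{T:2}
On $\Z^2$,
\[
\gamma(x,0)=2|x|^2\log|x|+(2b-1)|x|^2+4\rho(\hat x)|x|(\log|x|+b)+O(|x|^{1/2}\log|x|).
\]
\end{theorem}

\begin{theorem}\label{T:d}
On $\Z^d$, $d\ge3$,
\[
\gamma(x,0)=\frac{\omega_d}{p_d}\Bigl(|x|^d+d\rho(\hat x)|x|^{d-1}\Bigr)-\frac d{d-2}|x|^2+O(|x|^{d-3/2}).
\]
\end{theorem}

Both error terms are of optimal order, and both can be evaluated. To this end let
\[
A(r):=\begin{cases}\frac2\pi(\log r+b),&d=2,\\[.5ex]
\frac1{p_d}-\frac{2}{(d-2)\omega_d}r^{2-d},&d\ge3,\end{cases}
\qquad \Phi(r):=\omega_dr^dA(r)-r^2,
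\]
so that $\Phi'(r)=d\omega_dr^{d-1}A(r)$, and let
\begin{equation}\label{rho*}
\rho^*(x):=\frac{|x|}d-\frac1{2|x|}\sum_{n=1}^\infty\frac1n\E_x\bigl(|x|^2-|X_n|^2\bigr)_+ .
\end{equation}
This series involves only the free walk, with no stopping or optimization.

\begin{theorem}\label{T:main}
On $\Z^d$, $d\ge2$,
\[
\gamma(x,0)=\Phi(|x|)+\Phi'(|x|)\rho^*(x)+
\begin{cases}O(\log^4|x|),&d=2,\\ O(|x|^{d-2}\log^3|x|),&d\ge3.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T:err}
We have $\rho^*(x)=\rho(\hat x)+O(|x|^{-1/2})$. Moreover:

\textup{(i)} If $x_0\in\Z^d$ is fixed, its coordinates have greatest common divisor $1$, and $x=nx_0$ with $n\to\infty$, then
\[
\rho^*(x)=\rho(\hat x)-\frac{(d-1)\omega_{d-1}\zeta(3/2)}{\sqrt2\,\pi d\,\omega_d}\,|x_0|^{-3/2}|x|^{-1/2}+O_{x_0}(|x|^{-2/3}).
\]

\textup{(ii)} The average of $|\rho^*(x)-\rho(\hat x)|$ over the lattice points with $R\le|x|\le2R$ is $O(R^{-1}\log^2R)$.
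\end{theorem}

By (i), the errors in Theorems \ref{T:2} and~\ref{T:d} have exactly the stated order along every lattice ray. By (ii) and Markov's inequality, they are as small as the errors in Theorem~\ref{T:main} for all $x$ outside a set of density zero.

As reported in \cite{JP}, Dumitriu, Tetali and Winkler proposed the \emph{Euclidean strategy}: restart from $y$ if and only if $|y|>|x|$. Janson and Peres showed that optimal strategies agree with it outside a shell of bounded width. They left open what to do inside the shell, and quoted computations of Winkler suggesting that the Euclidean strategy is sometimes not optimal.

\begin{corollary}\label{C:str}
There is a constant $C=C(d)$ such that the following hold whenever $R=|x|$ is large enough.

\textup{(i)} An optimal strategy restarts from a position $y\ne0$ if $|y|+\rho^*(y)$ exceeds $|x|+\rho^*(x)$ by more than $CR^{-1}\log^3R$, and continues if it falls short by more than this amount.

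\textup{(ii)} The Euclidean strategy is not optimal.

\textup{(iii)} Its expected duration exceeds $\gamma(x,0)$ by at most $C\log^3R$ if $d=2$, and by at most $CR^{d-2}\log^2R$ if $d\ge3$.
\end{corollary}

\begin{remark}
Let $\omega_dr(x)^d$ be the least mass at the origin for which the divisible sandpile fills the site $x$. Levine and Peres \cite{LP} proved that $r(x)=|x|+O(1)$. We obtain Theorem~\ref{T:main} from the sharper formula
\begin{equation}\label{sand}
r(x)=|x|+\rho^*(x)+O(|x|^{-1}\log^3|x|).
\end{equation}
We do not claim that the error in \eqref{sand}, or in Theorem~\ref{T:main}, is optimal.
\end{remark}

The constant $\E H^2/(2\E H)$ is familiar from corrected diffusion approximations in one dimension \cite{Siegmund}. That it shifts optimal stopping boundaries goes back to Chernoff and Petkau \cite{CP} and Hogan \cite{Hogan}. Jiang and Kennedy \cite{JK} found a related correction to harmonic measure for a rotation invariant walk. On the lattice, the projected walk is arithmetic in a dense set of directions, and this is the source of the term $|x|^{-1/2}$.

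In Section~\ref{S:sand} we express the grade through the sandpile. Section~\ref{S:half} solves the corresponding problem in a half-space. Section~\ref{S:bdry} contains an estimate for harmonic functions, which we use in Section~\ref{S:ball} to pass from half-spaces to a ball; this gives Theorems \ref{T:2} and~\ref{T:d}. Theorem~\ref{T:main} is proved in Section~\ref{S:sums}, and the last two sections treat Theorem~\ref{T:err} and the corollary.

\section{The grade and the divisible sandpile}\label{S:sand}

From now on $R$ is large, and a point $y$ is \emph{near the sphere} if $|y|=R+O(1)$. Constants depend only on $d$ and on the constants in the hypotheses; in particular, they are uniform in all directions. Let $\Delta g(y):=\E_yg(X_1)-g(y)$. The potential kernel
$a(y):=\sum_{n\ge0}[\P_0(X_n=0)-\P_0(X_n=y)]$ satisfies $a(0)=0$, $\Delta a=\delta_0$ and
\begin{equation}\label{a}
a(y)=A(|y|)+U(\hat y)|y|^{-d}+O(|y|^{-d-1}),
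\end{equation}
where $U$ is smooth; see \cite{FU} for $d=2$ and \cite{U} for $d\ge3$.

Suppose that $y$ lies in a half-space, at distance $s$ from its boundary. Let $\ell\ge1$, and let $\tau_\ell$ be the first time that the walk leaves the half-space or is at distance at least $\ell$ from $y$. Then
\begin{equation}\label{ruin}
\E_y\tau_\ell\le C(1+s)\ell,\qquad \P_y(|X_{\tau_\ell}-y|\ge\ell)\le C(1+s)/\ell .
\end{equation}
The first bound is gambler's ruin for the normal component, and the second follows since $\E_y|X_{\tau_\ell}-y|^2=\E_y\tau_\ell$. Consequently, if $y$ is near the sphere and $|X_n|\le R+O(1)$ for $n\le\tau$, then
\begin{equation}\label{tail}
\E_y|X_\tau-y|\le C\log R,\qquad \E_y\min(1,|X_\tau-y|^2/R)\le CR^{-1/2}.
\end{equation}

In the divisible sandpile, each site keeps mass at most $1$ and shares any excess equally among its neighbours. Start with mass $m=\omega_dr^d$ at the origin. Let $v_r(y)\ge0$ be the total mass emitted from $y$, and $\mu_r(y)$ the final mass at $y$. We use the following facts from \cite[Lemma 3.1, Theorem 3.3 and its proof]{LP}:
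\begin{gather*}
\Delta v_r=\mu_r-m\delta_0,\qquad 0\le\mu_r\le1,\qquad \mu_r=1\text{ where }v_r>0,\\
v_r(y)>0\text{ if }|y|<r-C,\qquad v_r(y)=0\text{ if }|y|>r+C .
\end{gather*}
As in \cite{LP}, we compare $v_r$ with $w_r(y):=|y|^2-ma(y)+\Phi(r)$, which satisfies $\Delta w_r=1-m\delta_0$. If $r=R+O(1)$, then \eqref{a} and Taylor's formula give
\begin{equation}\label{w}
w_r(y)=d(r-|y|)^2-\omega_dU(\hat y)+O(R^{-1})
\end{equation}
near the sphere. Hence, if $y$ and $\tau$ are as in \eqref{tail} and $X_\tau$ is near the sphere,
\begin{equation}\label{wdiff}
w_r(y)-\E_yw_r(X_\tau)=d(r-|y|)^2-d\E_y(r-|X_\tau|)^2+O(R^{-1}\log R).
\end{equation}

Since $\Delta(w_r-v_r)=1-\mu_r$, every stopping time $\tau$ bounded by the exit time from a finite set satisfies
\begin{equation}\label{dynkin}
v_r(y)=w_r(y)-\E_yw_r(X_\tau)+\E_yv_r(X_\tau)+\E_y\sum_{n<\tau}\bigl(1-\mu_r(X_n)\bigr).
\end{equation}
Thus $v_r$ is the value of an optimal stopping problem, as observed in \cite{BPS}. Put $J_r:=v_r-(1-\mu_r)$, so that $v_r$ and $1-\mu_r$ are the positive and negative parts of $J_r$. By \eqref{dynkin},
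\begin{equation}\label{J}
J_r(y)=\max_{\tau\ge1}\bigl(w_r(y)-\E_yw_r(X_\tau)\bigr)
=\max_{\tau\ge1}\E_y\sum_{n<\tau}\bigl(m\one\{X_n=0\}-1\bigr),
\end{equation}
and the maximum is attained at $\tau=\min\{n\ge1:v_r(X_n)=0\}$.

It follows that $J_r(y)$ is convex and nondecreasing in $m$, and hence in $r$. For $y\ne0$ it equals $-1$ when $m\le1$ or $r<|y|-C$, and it is positive when $r>|y|+C$. So it has a unique zero
\[
r(y)=|y|+\eps(y),\qquad \eps(y)=O(1).
\]
By \eqref{w} and \eqref{J}, $J_r(y)=O(1)$ when $r=|y|+O(1)$. Convexity then yields
\begin{equation}\label{slope}
c|r-r(y)|\le|J_r(y)|\le C|r-r(y)|\qquad\text{for }r=|y|+O(1).
\end{equation}

\begin{lemma}\label{L:grade}
Let $x\ne0$ and $r=r(x)$. If a strategy for the game started at $x$ has finite expected duration, then that expectation equals
\begin{equation}\label{regret}
v_r(0)+\E\sum_{\text{\rm steps}}\bigl(1-\mu_r(y)\bigr)+\E\sum_{\text{\rm restarts}}v_r(y),
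\end{equation}
where $y$ is the site from which the step or restart is made. Furthermore, $\gamma(x,0)=v_r(0)$, and with $R=|x|$,
\begin{equation}\label{grade}
\gamma(x,0)=\Phi(R)+\Phi'(R)\bigl(\eps(x)+O(R^{-1})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $v_r(x)=0$ and $\mu_r(x)=1$. Follow the value of the bounded function $v_r$ at the player's position, which goes from $0$ to $v_r(0)$. A step from $y\ne0$ increases it by $\mu_r(y)$ on average, and a restart from $y$ decreases it by $v_r(y)$. Optional stopping gives \eqref{regret}.

If we restart exactly where $v_r=0$, both sums vanish. The duration $\tau$ of this strategy has finite mean, since the same argument gives $\E(\tau\wedge n)\le\max v_r$. Thus $\gamma(x,0)=v_r(0)$. By \eqref{J} and \eqref{w}, $v_r(0)=\Phi(r)+O(1)$, and \eqref{grade} follows.
\end{proof}

\begin{lemma}\label{L:lip}
For $y,y'$ near the sphere, $|\eps(y)-\eps(y')|\le C|y-y'|R^{-1}\log R$.
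\end{lemma}

\begin{proof}
The two points are joined by a path near the sphere of length $O(|y-y'|)$, so we may assume that $y'=y+e$ with $|e|=1$. Let $r=r(y)$ and $r'=|y'|+\eps(y)$, and let $\tau$ be optimal in \eqref{J} for $J_r(y)$. We use the same $\tau$ for the walk $X_n+e$, which starts at $y'$. Since
\[
r'-|X_\tau+e|=r-|X_\tau|+O\bigl((1+|X_\tau-y|)/R\bigr),
\]
\eqref{wdiff} and \eqref{tail} give $J_{r'}(y')\ge J_r(y)-CR^{-1}\log R=-CR^{-1}\log R$. By \eqref{slope}, $\eps(y')\le\eps(y)+CR^{-1}\log R$. Now interchange $y$ and $y'$.
\end{proof}

\section{Random walk in a half-space}\label{S:half}

When the sphere is replaced by a hyperplane, the stopping problem is one-dimensional and is solved by ladder heights; compare \cite{Hogan}. Fix a unit vector $\theta$, which we often omit from the notation. Let $X_0=0$ and $S_n:=\theta\cdot X_n$. Note that $H\le1$ and $\E H\ge\E(S_1)_+\ge1/(2d)$. For $t\in\R$, let $O_t$ be the first negative term of the sequence $(t-S_n)_{n\ge0}$, and define
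\[
q_\theta(t):=d\E(O_t+\rho)^2,\qquad f_\theta(t):=d(t+\rho)^2-q_\theta(t).
\]
Then $f(t)=0$ for $t<0$, while $q(t)=\E q(t-S_1)=\E q(t-H)$ for $t\ge0$. Since $\E H^2=2\rho\E H$, we get
\begin{equation}\label{ladder}
f(t)-\E f(t-H)=2d\,t_+\E H,\qquad t\in\R.
\end{equation}
Iterating, $f(t)=2d\E H\sum_{n\ge0}\E(t-H_1-\dots-H_n)_+$, where the $H_i$ are independent copies of $H$. Hence $f$ is nonnegative and convex. By Wald's identity, $f'(t)=2d(t-\E O_t)$ and $q'(t)=2d(\rho+\E O_t)$ almost everywhere. In particular, \emph{$q$ is bounded and Lipschitz on every half-line $[-C,\infty)$, uniformly in $\theta$.}

The analogue of the final mass $\mu_r$ is
\begin{equation}\label{nu}
\nu_\theta(t):=\E f(t-S_1)-f(t)=\frac{\E(t+H)_+-t_+}{\E H}.
\end{equation}
To see the second equality, recall that for a symmetric walk the Wiener--Hopf factorization \cite[Section XVIII.3]{Feller} reads $1-\E e^{i\xi S_1}=c_\theta|1-\E e^{i\xi H}|^2$. Together with \eqref{ladder}, this shows that the two sides are proportional, and both equal $1$ for $t\ge0$. Thus $\nu$ is Lipschitz, $0\le\nu\le1$, $\nu=0$ on $(-\infty,-1]$, and $\int_{-1}^0\nu=\rho$.

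\begin{lemma}\label{L:cont}
If $\delta=|\theta-\theta'|>0$ and $t=O(1)$, then
\[
|\rho(\theta)-\rho(\theta')|+|f_\theta(t)-f_{\theta'}(t)|\le C\delta\log(4/\delta).
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le1/2$. Put
\begin{align*}
\sigma_\theta(s)&:=q_\theta(s-\rho(\theta))\le ds^2,\\
j_\theta(s)&:=ds^2-\E\sigma_\theta(s-S_1)=\E f_\theta(s-\rho(\theta)-S_1)-1 .
\end{align*}
Let $s=O(1)$, and let $\tau$ be the first $n\ge1$ with $s-S_n<\rho(\theta)$. Then $\E\sigma_\theta(s-S_1)=d\E(s-S_\tau)^2$. Let $S_n':=\theta'\cdot X_n$ and $\tau':=\tau\wedge\min\{n:|X_n|\ge1/\delta\}$. Since $\nu_{\theta'}\le1$, the process $\sigma_{\theta'}(s-S'_n)$ is a submartingale, and it is bounded up to time $\tau'$. Hence
\[
\E\sigma_{\theta'}(s-S_1')\le\E\sigma_{\theta'}(s-S'_{\tau'})
\le d\E(s-S_\tau)^2+C\E\min\bigl(1,\delta\max_{n\le\tau}|X_n|\bigr).
\]
By \eqref{ruin} and symmetry, $|j_\theta(s)-j_{\theta'}(s)|\le C\delta\log(4/\delta)$.

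The function $j_\theta$ is convex, with $j_\theta(\rho(\theta)-1)=-1$ and $j_\theta(\rho(\theta))=0$. Therefore $|\rho(\theta')-\rho(\theta)|\le|j_\theta(\rho(\theta'))|$, which gives the bound for $\rho$. The bound for $f$ follows because $f_\theta(s-\rho(\theta))=j_\theta(s)_+$.
\end{proof}

\section{A boundary estimate}\label{S:bdry}

Let $D:=\{y\in\Z^d:|y|\le R\}$ and $T:=\min\{n\ge0:X_n\notin D\}$, and put
\[
t(y):=\frac{R^2-|y|^2}{2R},\qquad u(y):=t(y)-\E_yt(X_T).
\]
Then $u=0$ off $D$. On $D$ we have $\Delta u=\Delta t=-1/(2R)$ and $t\le u\le t+C$. Also $u\ge c$ on $D$, since one of the $2d$ possible steps from a point near the sphere decreases $t$ by at least a constant. So $u$ is comparable to $1+t$ on $D$.

We show that a harmonic function vanishing on a part of the boundary is locally very close to a multiple of $u$. The plan, to compare with the continuum at each scale and use $u$ as a corrected linear function, is borrowed from homogenization \cite{AL}.

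\begin{lemma}\label{L:BH}
Let $y,y'\in D$ be near the sphere, with $|y-y'|=O(1)$, and let $h(z):=\E_z\varphi(X_T)$.

\textup{(i)} If $2\le\lambda\le\sqrt R$, $|\varphi|\le1$, and $\varphi(z)=0$ for $|z-y|\le24\lambda$, then
\[
\Bigl|\frac{h(y')}{u(y')}-\frac{h(y)}{u(y)}\Bigr|\le C\frac{\log\lambda}{\lambda^2}.
\]

\textup{(ii)} If instead $|\varphi(z)|\le\min\bigl(1,(1+|z-y|^2)/R\bigr)$, then the left side is $O(R^{-1}\log^2R)$.
\end{lemma}

\begin{proof}
Part (ii) follows from (i) by splitting $\varphi$ dyadically according to $|z-y|$, with one last piece for all distances of order $\sqrt R$ or more. The piece at distance of order $\lambda$ is $O(\lambda^2/R)$ and contributes $O(R^{-1}\log R)$.

To prove (i), let $B(\ell):=\{z\in\Z^d:|z-y|\le\ell\}$. By \eqref{ruin} and optional stopping, any function $G$ vanishing on $B(3\ell)\setminus D$, where $\ell\ge1$, satisfies
\begin{equation}\label{lin}
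|G|\le C\Bigl(\ell^{-1}\max_{B(3\ell)}|G|+\ell\max_{D\cap B(3\ell)}|\Delta G|\Bigr)u\qquad\text{on }B(\ell).
\end{equation}
In particular $|h|\le Cu/\lambda$ on $B(8\lambda)$. So the function $g:=\lambda\bigl(h-\frac{h(y)}{u(y)}u\bigr)$ has $g(y)=0$, $|g|\le Cu$ on $B(8\lambda)$, and $\Delta g=O(1/R)$ on $D$. On $D$ it differs from a harmonic function by a bounded multiple of $t$. The difference estimate for harmonic functions \cite[Theorem 1.7.1]{Lawler}, applied in balls of radius $t(z)/2$ about $z$, therefore shows that $g$ has bounded increments on $B(4\lambda)$.

Let $\ell_0\ge|y-y'|$ be a large constant, to be chosen later; the constants $C$ below do not depend on it. We may assume $\lambda\ge3\ell_0$. Define
\[
M(\ell):=\max_{D\cap B(\ell)}\frac{|g|}u,\qquad
\Sigma:=\sum_{\ell}\frac{M(\ell)}\ell,
\]
summing over $\ell=\ell_0,2\ell_0,4\ell_0,\ldots$ up to $8\lambda$. Thus $M(\ell)\le2\ell\Sigma$ for all $\ell\in[\ell_0,4\lambda]$. We claim that there is a number $\beta=O(1)$ such that
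\begin{equation}\label{flat}
|g-\beta u|\le C\bigl(\ell\Sigma+\ell^2/\lambda+|\beta|\bigr)\quad\text{on }B(\ell),\qquad \ell_0\le\ell\le\lambda .
\end{equation}

Let $s(z):=\hat y\cdot(y-z)$. Since $\lambda^2\le R$, there is a constant $K$ with $|t-s|\le K-2$ on $B(24\lambda)$. Let $z'\in B(\ell)$. If $s(z')\le2K+d$, then $u(z')\le C$ and \eqref{flat} is clear at $z'$. Otherwise let $z^*$ be the mirror image of $z'$ in the hyperplane $s=0$; then $g$ vanishes at the corners of a unit lattice cube containing $z^*$. Take a smooth cutoff $\chi$ at scale $\lambda$, equal to $1$ on $B(2\lambda)$ and to $0$ off $B(3\lambda)$. Put $F:=\Delta(\chi g)$, so that $\chi g=a*F$. Extend $a$ to $\R^d$ by multilinear interpolation; we still have $a(z)=A(|z|)+O(|z|^{-d})$ for $|z|\ge1$. Then
\begin{equation}\label{image}
g(z')=\sum_z\bigl[a(z'-z)-a(z^*-z)\bigr]F(z).
\end{equation}
Here $F=0$ where $s<-K$. We split the rest of $F$ into three parts.

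In the slab $|s|\le K$ we have $|F(z)|\le CM(|z-y|+1)$. There the distances $|z'-z|$ and $|z^*-z|$ are comparable and at least $s(z')/2$, and their squares differ by $O(s(z'))$. So the bracket in \eqref{image} is $O(s(z')|z'-z|^{-d})$. The sum of this bound over the slab is $O(1)$, and its sum over the points of the slab outside $B(k)$ is $O(\ell/k)$ for $k\ge2\ell$. Hence the slab contributes $O(\ell\Sigma)$.

Where $s>K$, write $F=\chi\Delta g+F_1$. Since $\nabla a(z)=O((1+|z|)^{1-d})$, the term $\chi\Delta g$ contributes $O(\ell\lambda/R)=O(\ell/\lambda)$.

Finally, $F_1=O(1/\lambda)$, because $g$ is $O(\lambda)$ and has bounded increments, and $F_1$ is supported where $2\lambda-1\le|z-y|\le3\lambda+1$. There, by Taylor expansion about $y$, the bracket equals $s(z')\beta_z+O(\ell^2\lambda^{-d})$, where $\beta_z=O(\lambda^{1-d})$ does not depend on $z'$ or $\ell$. So $F_1$ contributes $\beta s(z')+O(\ell^2/\lambda)$, with $\beta:=\sum_z\beta_zF_1(z)=O(1)$. As $s(z')=u(z')+O(1)$, this proves \eqref{flat}.

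Now apply \eqref{lin} to $g-\beta u$. For $\ell_0\le\ell\le\lambda/3$ we obtain
\[
|g/u-\beta|\le C\bigl(\Sigma+\ell/\lambda+|\beta|/\ell\bigr)\qquad\text{on }D\cap B(\ell).
\]
If $\ell_0$ is large, evaluation at $y$ gives $|\beta|\le C(\Sigma+\ell/\lambda)$, and hence $M(\ell)\le C(\Sigma+\ell/\lambda)$. This holds trivially for $\lambda/3<\ell\le8\lambda$ as well. Dividing by $\ell$ and summing,
\[
\Sigma\le C\Sigma/\ell_0+C\lambda^{-1}\log\lambda .
\]
For large $\ell_0$ this gives $M(\ell_0)\le\ell_0\Sigma=O(\lambda^{-1}\log\lambda)$, which proves (i).
\end{proof}

\section{Random walk in a ball: Proof of Theorems \ref{T:2} and \ref{T:d}}\label{S:ball}

At the moment when $x$ fills, the sandpile around $x$ is close to the half-space solution. Theorems \ref{T:2} and~\ref{T:d} follow by inserting \eqref{eps} below into \eqref{grade}.

\begin{theorem}\label{T:profile}
Let $R=|x|$, $\theta=\hat x$ and $r=r(x)$. Then
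\begin{equation}\label{eps}
\eps(x)=\rho(\theta)+O(R^{-1/2}),
\end{equation}
and for all $y$ near the sphere,
\begin{equation}\label{profile}
|v_r(y)-f_\theta(t(y))|+|\mu_r(y)-\nu_\theta(t(y))|\le C(1+|y-x|)R^{-1}\log^2R .
\end{equation}
\end{theorem}

\begin{proof}
We have $r-r(y)=R-|y|+\eps(x)-\eps(y)$. By Lemma~\ref{L:lip} and \eqref{slope}, for $y$ near the sphere,
\begin{equation}\label{wrong}
v_r(y)\one\{y\notin D\}+(1-\mu_r(y))\one\{y\in D\}\le C|y-x|R^{-1}\log R .
\end{equation}
Put $v^D(y):=w_r(y)-\E_yw_r(X_T)$. The sites of $D$ with $\mu_r<1$ lie in a shell of bounded width. From any site of this shell, the walk leaves $D$ within $C$ steps with probability at least $c$, so the expected number of visits to the shell before $T$ is bounded. For a walk started at $y$ near the sphere, \eqref{ruin} then shows that the expected number of such visits at distance at least $\ell$ from $y$ is $O(1/\ell)$. Thus \eqref{dynkin}, \eqref{wrong} and \eqref{tail} give
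\begin{equation}\label{vD}
0\le v_r(y)-v^D(y)\le C(|y-x|+\log R)R^{-1}\log R .
\end{equation}

For $y\in D$ near the sphere, define
\[
\alpha(y):=\frac{v^D(y)-f_{\hat y}(t(y))}{u(y)} .
\]
Fix such a $y$, and write $\vartheta=\hat y$ and
\[
t_\vartheta(z):=R-\vartheta\cdot z=t(z)+|z-R\vartheta|^2/(2R).
\]
Since $t_\vartheta\ge0$ on $D$, the function $q_\vartheta(t_\vartheta(\cdot))$ is harmonic on $D$. Let $\varphi:=q_\vartheta(t_\vartheta)-q_\vartheta(t)$ and $h(z):=\E_z\varphi(X_T)$. As $q_\vartheta$ is bounded and Lipschitz, $\varphi$ satisfies the hypothesis of Lemma~\ref{L:BH}(ii), up to a constant factor, on $D$ and its outer boundary.

Near the sphere, $r-|z|=t(z)+\eps(x)+O(1/R)$. Moreover,
\[
d(t+\eps(x))^2=f_\vartheta(t)+q_\vartheta(t)+2d\bigl(\eps(x)-\rho(\vartheta)\bigr)t+\text{const},
\]
and $f_\vartheta(t(X_T))=0$. So for $y'\in D$ with $|y'-y|=O(1)$, \eqref{wdiff} yields
\[
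v^D(y')=f_\vartheta(t(y'))+2d\bigl(\eps(x)-\rho(\vartheta)\bigr)u(y')+h(y')-\varphi(y')+O(R^{-1}\log R).
\]
Here $\varphi(y')=O(1/R)$, and by Lemma~\ref{L:cont} we conclude that
\begin{equation}\label{alpha}
\alpha(y')=2d\bigl(\eps(x)-\rho(\vartheta)\bigr)+\frac{h(y')}{u(y')}+O(R^{-1}\log R).
\end{equation}

Since $v_r(x)=0$ and $f_\theta(0)=0$, \eqref{vD} gives $\alpha(x)=O(R^{-1}\log^2R)$. Take $y=y'=x$ in \eqref{alpha}. Then $h(x)=O(R^{-1/2})$ by \eqref{tail}, and \eqref{eps} follows.

For general $y$, \eqref{alpha} and Lemma~\ref{L:BH}(ii) show that $\alpha(y')-\alpha(y)=O(R^{-1}\log^2R)$. Join $x$ to $y$ by a chain of $O(|y-x|)$ points of $D$ near the sphere, with bounded gaps. This gives $|\alpha(y)|\le C(1+|y-x|)R^{-1}\log^2R$. Together with \eqref{vD} and Lemma~\ref{L:cont}, this proves the bound for $v_r$ in \eqref{profile} when $y\in D$. For $y\notin D$ that bound is contained in \eqref{wrong}. The bound for $\mu_r=\Delta v_r$ now follows from \eqref{nu}, because $t(y+e)=t(y)-\theta\cdot e+O((1+|y-x|)/R)$ for $|e|=1$.
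\end{proof}

\section{Lattice sums: Proof of Theorem \ref{T:main}}\label{S:sums}

We keep $R=|x|$ and $\theta=\hat x$, and write
\begin{gather*}
\psi(z):=t(x-z)=\theta\cdot z-\frac{|z|^2}{2R},\qquad \psi_0(z):=\theta\cdot z,\\
L(z):=\sum_{n\ge1}\frac{\P_0(X_n=z)}n,\qquad L_0(z):=\frac{2}{d\omega_d}|z|^{-d}.
\end{gather*}
The steps of the walk are exchangeable, so $\frac zn\P_0(X_n=z)=\E_0[X_1;X_n=z]$. Summing over $n$, and then using \eqref{a}, we find
\begin{equation}\label{L}
zL(z)=\E_0\bigl[X_1a(z+X_1)\bigr],\qquad L(z)=L_0(z)+O(|z|^{-d-2}).
\end{equation}
We shall compare
\[
\cS[N]:=\sum_{z\in\Z^d}L(z)N(\psi(z))\quad\text{with}\quad \cI[N]:=\int_{\R^d}L_0(z)N(\psi(z))\,dz
\]
for the two functions $N_0(t):=t_+$ and $N_1(t):=t\nu_\theta(t)+t_+$.

The function $\psi L_0$ is the Poisson kernel of the ball. Its integral over the sphere $|x-z|=s$ is $(s/R)^{d-1}$ if $s<R$, by the mean value property, and $-s/R$ if $s>R$, by Poisson's formula for the ball of radius $s$. Hence
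\begin{equation}\label{I}
\cI[N_0]=\frac Rd,\qquad \cI[N_1]=\frac{2R}d-\rho(\theta),\qquad \rho^*(x)=\cI[N_0]-\cS[N_0].
\end{equation}

\subsection{A single scale}
For a continuous function $g$ of compact support, let $\cD(g):=\sum_{z\in\Z^d}g(z)-\int g$. With $Q_z:=z+[-\frac32,\frac32]^d$,
\begin{equation}\label{quad}
|\cD(g)|\le C\sum_{z\in\Z^d}\min\Bigl(\sup_{Q_z}|g|,\ \sup_{Q_z}|\nabla^4g|\Bigr),
\end{equation}
where the second supremum is infinite if $g$ is not smooth on $Q_z$. Indeed, let $\phi$ be the $d$-fold tensor power of $\frac{13}{12}\one\{|s|<\frac12\}-\frac1{24}\one\{\frac12<|s|<\frac32\}$. Its integer translates add up to $1$, so $\cD(g)=\sum_z\bigl(g(z)-\int g(z+y)\phi(y)\,dy\bigr)$. Each term of this sum vanishes on polynomials of degree at most $3$, which gives \eqref{quad}.

Let $1\le\ell\le CR$. A \emph{kernel at scale $\ell$} is a smooth function $k$, supported in $|z|\le C\ell$, with $|\nabla^ik|\le C_i\ell^{-d-i}$ for all $i$. A \emph{profile} is a continuous function $N$ that vanishes on $(-\infty,-C]$, is $C$-Lipschitz on $[-C,C]$, and on $[C,\infty)$ is a polynomial of degree at most $2$ with bounded coefficients. Define
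\[
\Lambda(k,N):=\cD\bigl(k\,[N(\psi)-N(\psi_0)]\bigr).
\]

\begin{lemma}\label{L:scale}
Let $k$ be a kernel at scale $\ell$, let $N$ be a profile, and let $g:=k\,[N(\psi)-N(\psi_0)]$. Here $x$ need not be a lattice point.

\textup{(i)} $|\Lambda(k,N)|\le C\min(\ell/R,1/\ell)$.

\textup{(ii)} Moving $x$ by $O(1)$ changes $\Lambda(k,N)$ by $O(1/R)$.

\textup{(iii)} If $e\in\R^d$ and $|e|=O(1)$, then $\cD(g(\cdot+e))=\Lambda(k,N(\cdot+\theta\cdot e))+O(1/R)$.

\textup{(iv)} $\Lambda(k,N_1)=O(R^{-1}\log R)$.
\end{lemma}

\begin{proof}
Let $\psi_1\in\{\psi,\psi_0\}$, and let $\psi_2$ be a polynomial of degree at most $2$ with $|\psi_2-\psi_1|\le\eta\le C$ on $|z|\le C\ell$. We claim that
\begin{equation}\label{basic}
\cD\bigl(kN(\psi_1)\bigr)=O(1/\ell),\qquad \cD\bigl(k\,[N(\psi_2)-N(\psi_1)]\bigr)=O(\eta/\ell).
\end{equation}
In \eqref{quad} there are $O(\ell^{d-1})$ relevant cubes on which $\psi_1=O(1)$. On these, the two functions are $O(\ell^{-d})$ and $O(\eta\ell^{-d})$. On the other $O(\ell^d)$ cubes they either vanish or equal $k$ times a polynomial of degree at most $4$, which is $O(\ell^2)$, respectively $O(\eta\ell)$, on $|z|\le C\ell$. Their fourth derivatives there are $O(\ell^{-d-2})$ and $O(\eta\ell^{-d-3})$. This proves \eqref{basic}.

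Part (i) follows from the first bound if $\ell\ge\sqrt R$, and from the second, with $\eta=C\ell^2/R$, otherwise. In (ii), both $\psi$ and $\psi_0$ change by $O(\ell/R)$, and the second bound applies. In (iii) we have $\psi(z+e)=\psi(z)+\theta\cdot e+O(\ell/R)$, so the left side equals $\Lambda(k(\cdot+e),N(\cdot+\theta\cdot e))+O(1/R)$. It remains to apply (i) to the kernel $\ell\,(k(\cdot+e)-k)$.

For (iv), let $P_h(t):=(t-h)t_+$. By \eqref{nu},
\begin{equation}\label{cobound}
N_1(t)=\frac{\E\bigl[P_H(t+H)-P_H(t)\bigr]}{\E H}.
\end{equation}
Now $H=\theta\cdot Z$, where $Z\in\Z^d$ is the position of the walk at the ladder time. Since $\cD$ is invariant under lattice translations, (iii) shows that shifting a profile by $\theta\cdot e$, for a lattice unit vector $e$, changes $\Lambda$ by $O(1/R)$. Join $0$ to $Z$ by a lattice path of length $O(|Z|)$ that stays close to the segment, so that $\psi_0$ is bounded along it. Using also (i), we get
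\[
|\Lambda(k,P_H(\cdot+H))-\Lambda(k,P_H)|\le C\min(|Z|/R,1).
\]
By \eqref{ruin}, the expectation of the right side is $O(R^{-1}\log R)$.
\end{proof}

\subsection{Summing over the scales}
Take a smooth radial partition of unity $1=\sum_{j\ge0}\chi_j$, with $\chi_0$ supported in $|z|\le2$ and, for $j\ge1$, $\chi_j(z)=\chi(2^{-j}z)$ supported in $2^{j-1}\le|z|\le2^{j+1}$. Let
\[
\cD_j(g):=\sum_{z\in\Z^d}\chi_j(z)L(z)g(z)-\int\chi_jL_0\,g .
\]
For $j\ge1$, the function $k_j:=\chi_jL_0$ is a kernel at scale $2^j$. By \eqref{L}, $\cD_j(g)$ differs from $\cD(k_jg)$ by at most $C4^{-j}\sup|\chi_jg|$.

Let $N\in\{N_0,N_1\}$; both are Lipschitz and vanish at $0$. By \eqref{basic}, $\cD_j(N(\psi_0))=O(2^{-j})$. So $\kappa_N(\theta):=\sum_{j\ge0}\cD_j(N(\psi_0))$ converges, and it does not depend on $R$. Furthermore, $|N(\psi)-N(\psi_0)|\le C|z|^2/R$, and $N(\psi(z))=0$ for $|z|\ge4R$. Therefore
\begin{equation}\label{SI}
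\cS[N]-\cI[N]=\kappa_N(\theta)+\sum_{2\le2^j\le8R}\Lambda(k_j,N)+O(R^{-1}\log R).
\end{equation}

We next show that $\kappa_{N_0}(\theta)=-\rho(\theta)$. The Spitzer--Baxter identity \cite[Section XVIII.3]{Feller} states that, for $s>0$,
\[
-\log(1-\E e^{-sH})=\sum_{n\ge1}\frac1n\E_0[e^{-sS_n};S_n>0].
\]
Differentiating it, and writing $g_s:=(\psi_0)_+e^{-s\psi_0}$, we get
\[
\sum_zL(z)g_s(z)=\frac{\E He^{-sH}}{1-\E e^{-sH}}=\frac1s-\rho(\theta)+o(1),\qquad s\downarrow0.
\]
Also $\int L_0g_s=1/s$, since $\psi_0L_0$ is the Poisson kernel of the half-space. Thus $\sum_j\cD_j(g_s)\to-\rho(\theta)$. Where $\psi_0\ge1$ we have $|\nabla^4(k_jg_s)|\le C2^{-jd}\psi_0^{-3}$, so \eqref{quad} gives $\cD_j(g_s)=O(2^{-j})$ uniformly in $s$. The assertion follows by dominated convergence.

From \eqref{I}, \eqref{SI} and Lemma~\ref{L:scale}(iv) we now obtain
\begin{align}
\rho^*(x)&=\rho(\theta)-\sum_{2\le2^j\le8R}\Lambda(k_j,N_0)+O(R^{-1}\log R),\label{S0}\\
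\cS[N_1]&=2R/d-\rho(\theta)+\kappa_{N_1}(\theta)+O(R^{-1}\log^2R).\label{S1}
\end{align}
In particular, by Lemma~\ref{L:scale}(i),
\begin{equation}\label{half}
\rho^*(x)=\rho(\theta)+O(R^{-1/2}).
\end{equation}

\subsection{The filling radius}
Let $r=r(x)$. Since $v_r$ has finite support, $a*\Delta v_r=v_r$ and $\sum\Delta v_r=0$. By \eqref{L},
\[
\sum_z\psi_0(z)L(z)\Delta v_r(x-z)=\E_0\bigl[S_1v_r(x+X_1)\bigr].
\]
By \eqref{L} and \eqref{a}, $|z|^2L(z)=c_1+c_2a(z)+O((1+|z|)^{-d})$ for suitable real constants $c_1,c_2$. As $v_r(x)=0$, it follows that
\[
\sum_z|z|^2L(z)\Delta v_r(x-z)=O(\log R).
\]
Combine the last two displays and use $\Delta v_r=\mu_r-m\delta_0$. This gives
\[
m\psi(x)L(x)=\sum_z\psi(z)L(z)\mu_r(x-z)-\E_0\bigl[S_1v_r(x+X_1)\bigr]+O(R^{-1}\log R).
\]

Since $\psi(x)=R/2$, the left side is $r^d/(dR^{d-1})+O(1/R)=R/d+\eps(x)+O(1/R)$. On the right we use \eqref{profile}. We have $\mu_r(x-z)=\nu_\theta(\psi(z))$ unless $|\psi(z)|\le C$, and the sum of $(1+|z|)L(z)$ over such $z$ is $O(\log R)$. Hence
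\[
R/d+\eps(x)=\cS[N_1]-\cS[N_0]-\E_0\bigl[S_1f_\theta(-S_1)\bigr]+O(R^{-1}\log^3R).
\]
By \eqref{I} and \eqref{S1}, this says that
\[
\eps(x)=\rho^*(x)+\kappa(\theta)+O(R^{-1}\log^3R),
\]
where $\kappa(\theta)$ depends on $\theta$ only. Replace $x$ by $nx$ and let $n\to\infty$. By \eqref{eps} and \eqref{half}, $\kappa(\theta)=0$. This proves \eqref{sand}, and Theorem~\ref{T:main} follows from \eqref{grade}. \qed

\section{The error term: Proof of Theorem \ref{T:err}}

The first assertion is \eqref{half}. For the other two we examine the sum in \eqref{S0}. We write $\ell=2^j$ and $k=k_j$.

\subsection{Lattice rays}
In this subsection constants may depend on $x_0$. Let $h:=1/|x_0|$. The lattice is the union of the layers $\theta\cdot z=ih$, $i\in\Z$. Each is a translate of $\Z^d\cap\theta^\perp$, which has covolume $1/h$ in $\theta^\perp$. By Lemma~\ref{L:scale}(i), the scales outside $R^{1/3}\le\ell\le R^{2/3}$ contribute $O(R^{-2/3})$ to \eqref{S0}, so let $\ell$ be in this range.

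Put $g:=k\,[\psi_+-(\psi_0)_+]$. Averaging Lemma~\ref{L:scale}(iii) over $e$ in a fundamental domain of $\Z^d\cap\theta^\perp$, we get
\[
\Lambda(k,N_0)=\int_{\theta^\perp}\Bigl(h\sum_{i\in\Z}g(z+ih\theta)-\int_\R g(z+s\theta)\,ds\Bigr)dz+O(1/R).
\]
Let $G$ be a continuous function on $\R$ with compact support, smooth on either side of a point $s_0$. The Euler--Maclaurin formula gives
\[
h\sum_iG(ih)-\int G=-\frac{h^2}2B_2(\{s_0/h\})[G']+O\Bigl(|[G'']|+\int|G'''|\Bigr),
\]
where $[\,\cdot\,]$ is the jump at $s_0$, $\{\cdot\}$ is the fractional part, and $B_2(s)=s^2-s+\frac16$. We apply this to $k\psi_+$ and $k(\psi_0)_+$ on the line $z+\R\theta$. For the first, $s_0=|z|^2/(2R)+O(\ell/R)$ and $[G']=k(z)+O(\ell^{1-d}/R)$. For the second, $s_0=0$ and $[G']=k(z)$. In both cases the remainder is $O(\ell^{-d-1})$. With $\beta(s):=\{s\}(1-\{s\})$, we obtain
\[
\Lambda(k,N_0)=\frac{h^2}2\int_{\theta^\perp}k(z)\,\beta\Bigl(\frac{|z|^2}{2Rh}\Bigr)dz+O(\ell^{-2}+R^{-1}).
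\]
Sum over the scales. Extending the resulting integral to all scales costs another $O(R^{-2/3})$, so up to an error of this order,
\[
\rho(\theta)-\rho^*(x)=\frac{h^2}2\int_{\theta^\perp}L_0(z)\,\beta\Bigl(\frac{|z|^2}{2Rh}\Bigr)dz
=\frac{(d-1)\omega_{d-1}h^2}{2d\omega_d\sqrt{2Rh}}\int_0^\infty\frac{\beta(s)}{s^{3/2}}\,ds .
\]
Finally, $\beta(s)=\sum_{n\ge1}(1-\cos2\pi ns)/(\pi n)^2$ and $\int_0^\infty(1-\cos2\pi ns)s^{-3/2}\,ds=2\pi\sqrt n$. So the last integral is $2\zeta(3/2)/\pi$, which proves (i).

\subsection{Typical directions}
By Lemma~\ref{L:scale}(ii), we may average over real $x$ instead of lattice points. There are $O(\log R)$ scales, so it suffices to show that, for fixed $R$ and $\ell\le CR$, the mean of $|\Lambda(k,N_0)|$ over all unit vectors $\theta$ is $O(R^{-1}\log R)$.

We use the formula
\[
t_+=\frac t2+\frac1\pi\int_0^\infty\frac{1-\cos\xi t}{\xi^2}\,d\xi .
\]
The linear term contributes $O(1/R)$ by \eqref{quad}. So do the ranges $\xi<R^{-3}$ and $\xi>R$, since $\sum|k|+\int|k|=O(1)$. Put $g_\xi(z):=k(z)(e^{-i\xi|z|^2/(2R)}-1)$. By Poisson summation,
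\begin{equation}\label{poisson}
|\Lambda(k,N_0)|\le\frac CR+\int_{R^{-3}}^R\sum_{n\in\Z^d\setminus\{0\}}\bigl|\widehat{g_\xi}(2\pi n-\xi\theta)\bigr|\,\frac{d\xi}{\xi^2}.
\end{equation}

Consider a dyadic range $K\le\xi\le2K$ with $K\le R$, and let $\alpha:=K/R$. In this range $|\widehat{g_\xi}|\le C\Theta$, where
\[
\Theta(\eta):=\begin{cases}
\alpha\ell^2(1+\ell|\eta|)^{-d-1},&\alpha\ell^2\le1,\\
(1+\ell|\eta|)^{-d-1}+\alpha^{-d/2}\ell^{-d}\one\{|\eta|\le8\alpha\ell\},&\alpha\ell^2>1.
\end{cases}
\]
In the first case this holds because $g_\xi/(\alpha\ell^2)$ is a kernel at scale $\ell$. In the second case, the transform of $ke^{-i\xi|z|^2/(2R)}$ is the convolution of $\widehat k$ with a function of modulus $O(\alpha^{-d/2})$, and $\|\widehat k\|_1=O(\ell^{-d})$. For $|\eta|>8\alpha\ell$ we instead integrate by parts, since the gradient of the phase is then at least $|\eta|/2$ on the support of $k$. In both cases $\int\Theta\le C\alpha$, because $d\ge2$.

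The mean over $\theta$ of this part of the integral in \eqref{poisson} is at most $C/K$ times the mean of $\sum_{n\ne0}\Theta(2\pi n-\eta)$ over the ball $|\eta|\le2K$. If $K$ is less than a small constant $c$, the indicator does not contribute, and this sum is at most $C\alpha\ell^{1-d}\le C\alpha$. If $K\ge c$, its mean is at most $C\int\Theta\le C\alpha$. So each of the $O(\log R)$ dyadic ranges contributes $O(\alpha/K)=O(1/R)$. This proves (ii). \qed

\section{Strategies: Proof of Corollary \ref{C:str}}

By Lemma~\ref{L:grade}, both sums in \eqref{regret} vanish for an optimal strategy. Hence, almost surely, it never steps from a site with $r(y)>r(x)$ and never restarts from a site with $r(y)<r(x)$. Part (i) now follows from \eqref{sand}.

For (ii), recall that $\rho$ is continuous and not constant. So we can fix a small $\delta>0$ and two unit vectors, neither parallel to a lattice vector, at which the values of $\rho$ differ by at least $4\delta$. One of them, say $\vartheta$, has $|\rho(\vartheta)-\rho(\hat x)|\ge2\delta$. Since $\vartheta\cdot\Z^d$ is dense in $\R$, for all large $R$ there are lattice points $y_\pm=R\vartheta+O(1)$ with
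\[
R-\delta<|y_-|<R<|y_+|<R+\delta .
\]
The set $D\setminus\{0\}$ is connected, and $y_+$ has a neighbour in it because $\delta$ is small. So the Euclidean strategy steps from $y_-$ with positive probability, and restarts from $y_+$ with positive probability. But by \eqref{eps}, either $r(y_-)>r(x)$ or $r(y_+)<r(x)$. The strategy is therefore not optimal.

For (iii), note that the Euclidean strategy plays independent rounds, each ending at $0$ or on leaving $D$. The probability that a round ends at $0$ is the ratio of the expected numbers of visits to $0$ before $T$, starting from $x$ and from $0$. By \eqref{a} and $u(x)\ge c$, it equals
\[
\frac{\E_xa(X_T)-a(x)}{\E_0a(X_T)}\ge\frac{cR^{1-d}}{A(R)} .
\]
By \eqref{dynkin} and \eqref{vD}, the expected contribution of one round to the two sums in \eqref{regret} is at most $v_r(x)-v^D(x)=O(R^{-1}\log^2R)$. By Wald's identity the total is $O(R^{d-2}A(R)\log^2R)$, as claimed. \qed

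\end{document}
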